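\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\dist}{dist}
\newcommand{\inv}{^{-1}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbf E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmm}{Theorem}
\newtheorem{corr}[thmm]{Corollary}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{remm}[thmm]{Remark}

\title{The critical window of the Freiheitssatz for random groups}
\author{Claude}
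\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsai proved that in a random group with $m$ generators at density $d$, the first $r$ generators freely generate a free subgroup when $d<d_r$ and generate the whole group when $d>d_r$, where $d_r=\min\{\frac12,1-\log_{2m-1}(2r-1)\}$.

We determine what happens at $d_r$ itself, for all $m$ and $r$ with $d_r<\frac12$. If relators of length at most $\ell$ are added one at a time, then with probability tending to one a single relator takes this subgroup from free and quasi-convex to the whole group. The number of relators at that moment has order $\ell^{-1/(1-d_r)}(2m-1)^{d_r\ell}$, and we find its limit laws.
\end{abstract}

\tableofcontents

\section{Introduction}

By Magnus' \emph{Freiheitssatz} \cite{Mag30}, in a group with one cyclically reduced relator, any set of generators that omits a letter of the relator freely generates a free subgroup. G. Arzhantseva and A. Ol'shanskii \cite{AO96} found a generic counterpart: given $m$ generators and a fixed number of long random relators, all subgroups generated by $m-1$ elements are free with high probability. Their theorem was extended to small positive densities in \cite{KS08} and \cite{Tsa22a}.

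\subsection*{The Freiheitssatz in the density model}

Let $X=\{x_1,\dots,x_m\}$, and let $B_\ell$ be the set of nonempty cyclically reduced words on $X^\pm$ of length at most $\ell$. A random subset $R_\ell$ of $B_\ell$ is \emph{permutation invariant} if it is uniformly distributed once its size is given. It has \emph{density} $d$ if $\log|R_\ell|/\log|B_\ell|\to d$ in probability. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $\ell\to\infty$. M. Gromov \cite{Gro93} showed that $\langle X|R_\ell\rangle$ is a.a.s.\ hyperbolic for $d<1/2$ and trivial for $d>1/2$.

For $1\le r\le m-1$, T.-H. Tsai \cite{Tsa21} discovered another phase transition, at
\[d_r=\min\{1/2,\ 1-\log_{2m-1}(2r-1)\}.\]
If $d>d_r$, then a.a.s.\ $x_1,\dots,x_r$ generate the group. If $d<d_r$, then a.a.s.\ they freely generate a free subgroup, and more generally every reduced $X$-labeled graph $\Gamma$ with $b_1(\Gamma)\le r$ and at most $(d_r-d)\ell/5$ edges generates a free subgroup. (Such a graph is finite and connected, has no vertex of degree $1$, and has no two edges with the same origin and label.)

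This locates the transition up to a factor $e^{o(\ell)}$ in the number of relators. The case $d=d_r$ is left undecided in \cite{Tsa21}, and there could be an intermediate phase in which the subgroup is neither free nor the whole group. The finer results on thresholds that we know of concern the collapse at density $1/2$. M. Duchin et al.\ \cite{DJK} studied densities tending to $1/2$, and S. Antoniuk, E. Friedgut and T. {\L}uczak \cite{AFL} proved that the collapse of random triangular groups has a sharp threshold.

\subsection*{Main results}

We assume throughout that $d_r<1/2$, that is, $(2r-1)^2>2m-1$. This is exactly the case in which Tsai's transition differs from Gromov's. It includes the Magnus case $r=m-1$ for every $m\ge3$. Put
\[q=2m-1,\qquad \lambda=2r-1,\qquad c=\log_q\lambda=1-d_r,\qquad \alpha=\frac{d_r}{1-d_r}\in(0,1),\]
and
\[N_\ell=\ell^{-1/c}\,q^{d_r\ell}.\]
Order $B_\ell$ uniformly at random, and let $G_\ell[N]$ be the group presented by the first $N$ words. Let $\tau_\ell$ be the least $N$ such that $x_1,\dots,x_r$ generate $G_\ell[N]$.

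To describe the law of $\tau_\ell$, take $\theta\in\mathbb R/\mathbb Z$ and independent Poisson processes $P_\xi$ of rate one, and set
\[Y_\theta(z)=\frac{4r}{2r-1}\sum_{\xi\in\lambda^{\theta+\mathbb Z}}\xi\,P_\xi(\xi^{-\alpha}z),\qquad Z_\theta=\sup_{z>0}\ z\,e^{-Y_\theta(z)}.\]
Almost surely the sum converges and $0<Z_\theta<\infty$.

\begin{thmm}\label{main}
Let $r\le m-1$ and $d_r<1/2$.
\begin{enumerate}
\item A.a.s., for every $N<\tau_\ell$ the elements $x_1,\dots,x_r$ freely generate a free quasi-convex subgroup of $G_\ell[N]$, and for every $N\ge\tau_\ell$ they satisfy a nontrivial relation.
\item The sequence $\tau_\ell/N_\ell$ is tight in $(0,\infty)$. If $\ell\to\infty$ in such a way that $\log_\lambda\ell\to\theta$ in $\mathbb R/\mathbb Z$, then
\[\frac{\tau_\ell}{N_\ell}\ \longrightarrow\ \frac{m(r-1)(2m-1)^2}{4r(m-1)(m-r)^2}\,Z_\theta\qquad\text{in distribution.}\]
\end{enumerate}
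\end{thmm}

So there is no intermediate phase. In the density model, both assertions of Tsai's theorem hold all the way to the threshold.

\begin{corr}\label{cor}
Let $r\le m-1$ and $d_r<1/2$. There is $\varepsilon_0=\varepsilon_0(m,r)>0$ such that the following holds for $G_\ell=\langle X|R_\ell\rangle$, with $R_\ell$ any permutation invariant random subset of $B_\ell$.
\begin{enumerate}
\item If $|R_\ell|/N_\ell\to\infty$ in probability, then a.a.s.\ any $r$ elements of $X$ generate $G_\ell$.
\item If $|R_\ell|/N_\ell\to0$ in probability, then a.a.s.\ every reduced $X$-labeled graph $\Gamma$ with $b_1(\Gamma)\le r$ and at most $\varepsilon_0\ell$ edges generates a free quasi-convex subgroup of rank $b_1(\Gamma)$.
\item Whatever the size of $R_\ell$, a.a.s.\ $x_1,\dots,x_r$ either freely generate a free subgroup or generate $G_\ell$.
\end{enumerate}
\end{corr}

For example, with exactly $\lfloor|B_\ell|^{d_r}\rfloor$ relators, the first $r$ letters a.a.s.\ generate the group. For $m=3$ and $r=2$ the threshold is $\ell^{-\log_35}(5/3)^\ell$.

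\begin{remm}
Here is the origin of the exponent $1/c$. A relator $ua$, where $a$ is a word in $x_1^\pm,\dots,x_r^\pm$, puts $u$ in the subgroup. With $N_\ell$ relators, the shortest new elements $u$ found in this way have length about $\log_\lambda\ell$. At this length, one new element multiplies by a constant factor the number of words of length $\ell$ known to lie in the subgroup. Each new element thus makes the next ones more likely, and the transition occurs when this feedback diverges. It comes earlier, by a factor $\ell^{\alpha}$, than the first relator with a single letter outside $\{x_1^\pm,\dots,x_r^\pm\}$.
\end{remm}

We do not treat the case $d_r=1/2$, nor subgroups generated by $r$ words of arbitrary length.

\subsection*{Outline of the paper}

Section 2 collects facts on diagrams and hyperbolic spaces. In Section 3 we prove a counting lemma with logarithmic error, and use it to describe the subgroup of the free group generated by $x_1,\dots,x_r$ and a random set of short words. In Section 4 we reveal the relators that are almost readable in the subgroup found so far. We determine when this exploration explodes, and show that the subgroup is then the whole group. In Section 5 we state a local inequality for diagrams (Lemma \ref{local}) and deduce from it that the subgroup is free until the explosion. The last subsection proves that inequality.

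The passage from a local inequality to a quasi-isometric embedding follows the plan of \cite{Tsa21}. Enlarging a subgroup graph by relators that are almost readable on it is an idea from \cite{AO96} and \cite{MW05}.

\section{Preliminaries on group theory}

\begin{nota}
We write $A=\{x_1,\dots,x_r\}$ and $d=d_r=1-c$. The free groups on $X$ and $A$ are $F$ and $F_A$, and their elements are identified with reduced words. An $A$-word is an element of $F_A$. Logarithms are in base $q$ unless indicated. We put $\beta=1+1/\lambda$ and $\eta=(2c-1)/4>0$. The letter $C$ denotes positive constants depending only on $m$ and $r$, and $\ell$ is always large.
\end{nota}

\subsection{Van Kampen diagrams}

Let $G=\langle X|R\rangle$ with $R\subset B_\ell$. We use van Kampen diagrams as in \cite{LS77}; they need not be discs. The least number of faces in a diagram with boundary word $w$ is $\Area(w)$. It depends only on the conjugacy class of $w$ in $F$, and it is subadditive.

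Each edge of a diagram has two sides, and each side is a letter of a face or of the boundary path. We say that these two letters are \emph{glued}. In a diagram of minimal area, a position of a relator is never glued to the same position of the same relator, since the two faces would cancel.

\begin{lem}\label{arcs}
Let $D$ be a diagram with $n\ge0$ faces whose boundary path is cut into $k\ge1$ subpaths with reduced labels. The edges of $D$ can be partitioned into at most $4n+2k$ arcs, so that each side of an arc is an interval of a single face or of a single subpath.
\end{lem}
\begin{proof}
The $1$-skeleton has first Betti number $n$. Its vertices of degree $1$ are endpoints of subpaths, so at most $2n-2+k$ vertices have degree at least $3$. Cut at these vertices, at the $k$ endpoints and at the starting points of the faces. The number of arcs is the number of cut vertices plus $n-1$.
\end{proof}

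Let $K$ be a subgroup of $F$, and let $\cN$ be a normal subgroup of $K$ with trivial image in $G$. A \emph{pair} is an element $(g,v)\in K\times F$ with $gv=_G1$, and its area is $\Area(gv)$. It is \emph{taut} if $\Area(g'v)\ge\Area(gv)$ for all $g'\in g\cN$.

\begin{lem}\label{subpair}
Let $(g,v)$ be taut of area $n$, and let $g=hg'h'$ with $h,g',h'\in K$. If $\Area(g'v')\le n'$ and $\Area(h{v'}\inv h'v)\le n-n'$, then $(g',v')$ is taut of area $n'$.
\end{lem}
\begin{proof}
For $g''\in g'\cN$ we have $hg''h'\in g\cN$ and $hg''h'v=h(g''v')h\inv\cdot h{v'}\inv h'v$. Hence $n\le\Area(g''v')+n-n'$.
\end{proof}

\subsection{Hyperbolic groups}

We use the following theorem of Gromov and Y. Ollivier \cite{Gro93,Oll05}; see \cite[Theorems 2.8 and 3.6]{Tsa21} for the present model.

\begin{thm}\label{hyp}
Let $R_\ell$ be permutation invariant of density $d<1/2$. A.a.s.\ every reduced diagram $D$ with $n$ faces satisfies $|\partial D|\ge\frac{1-2d}2\ell n$. For any subset of $B_\ell$ satisfying this inequality, geodesic triangles in the Cayley graph are $\delta$-slim, where $\delta/\ell$ is bounded in terms of $d$.
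\end{thm}

The inequality passes to all subsets of $R_\ell$. We also need the local-global principle for quasi-geodesics \cite[Chapter 3]{CDP90}, with explicit constants.

\begin{lem}\label{localglobal}
Let $\gamma$ be a path parametrized by length on $[0,n]$, in a geodesic space with $\delta$-slim triangles. Let $M\ge1$, $b\ge0$ and $L\ge100$ satisfy $L\ge100M^2(b+\delta\log_2L+1)$. If
\[|i-j|\le M\big(\dist(\gamma(i),\gamma(j))+b\big)\quad\text{whenever }|i-j|\le L,\]
then $\dist(\gamma(0),\gamma(n))\ge n/(2M)-L$.
\end{lem}
\begin{proof}
Put $E=\delta\log_2L+1$, and let $i<j<k\le i+L$. Every point of a geodesic $[\gamma(i),\gamma(k)]$ is within $E$ of $\gamma([i,k])$, by \cite[III.H.1.6]{BH99}. By connectedness, one of its points is within $E$ of both $\gamma([i,j])$ and $\gamma([j,k])$. The hypothesis then bounds the Gromov product $(\gamma(i)|\gamma(k))_{\gamma(j)}$ by $E+M(2E+b)\le0.03L/M$.

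Consecutive points $\gamma_i=\gamma(iL/2)$ are at distance at least $0.49L/M$. The four-point inequality holds with constant $3\delta\le0.01L/M$. It gives by induction $(\gamma_0|\gamma_{i+1})_{\gamma_i}\le0.04L/M$. So each step increases the distance to $\gamma_0$ by at least $L/(4M)$, and the result follows.
\end{proof}

\section{Random words and random subgroups}

\subsection{A counting lemma}

Fix an integer $L\ge10$ and a finite set of \emph{symbols}. Each symbol carries a nonempty reduced word of length at most $L$, and no word is carried by more than three symbols. Let $\pi$ be a positive function on the symbols, and let $0<\varepsilon\le1$. Let $P$ be a \emph{Poisson multiset} with means at most $\varepsilon\pi$: the multiplicities of the symbols are independent Poisson variables. The copies of symbols in $P$ are its \emph{points}.

A \emph{code} is a function $\chi$ on reduced words, possibly infinite, with $\sum_{|w|=n}q^{-\chi(w)}\le1$ for $1\le n\le L$. For instance $|w|+1$ is a code, and so is one plus the minimum of two or three codes. Fix a code $\chi$.

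A \emph{system} $S$ consists of:
\begin{itemize}
\item a nonempty sequence of points of $P$, repetitions allowed, whose terms are called \emph{pieces};
\item a cutting of the words of the pieces into $\nu\le L$ intervals in all;
\item disjoint pairs of intervals, the two intervals of a pair being identified by a translation that preserves letters or by a reflection that inverts them.
\end{itemize}
We require that no position be identified with the same position of the same point. Let $I$ be the total length of the pairs, each pair counted once, and put
\[\Delta(S)=I+\sum_{w\text{ unpaired}}\chi(w)+\sum_{\text{pieces}}\log\pi+12\nu\log L.\]

\begin{lem}\label{count}
With probability at least $1-\varepsilon/L$ we have $\sum_Sq^{-\Delta(S)}\le1$. In particular, $\Delta(S)\ge0$ for every system $S$.
\end{lem}

Ordering the points by multiplicity and summing by parts is Ollivier's method \cite{Oll04,Oll05}, also used in \cite{Tsa21,Tsa22b}. Here we record only one occurrence of each point. This is what allows systems of unbounded size.

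\begin{proof}
A \emph{recipe} for the $i$-th word of a list cuts its positions into $b\ge1$ intervals. It declares each interval either \emph{coded}, or \emph{compared} with the $i'$-th word, for some $i'\le L$, through a translation or reflection $j\mapsto j'$. There are at most $(L(1+4L^2))^b\le L^{4b}$ recipes with $b$ intervals. A compared position $j$ is \emph{copied} if $(i',j')<(i,j)$ lexicographically, and \emph{free} otherwise. A symbol obeys the recipe if its copied letters have the prescribed values. Its \emph{cost} is then
\[\phi=\#\{\text{free positions}\}+\sum_{w\text{ coded}}\chi(w)+\log\pi+7b\log L.\]

Fix the first $i-1$ words and a recipe, and choose the $i$-th word from left to right. A copied letter is determined. A free letter has at most $q$ values, or $q+1$ in the first position. So the sum of $\pi q^{-\phi}$ over the obeying symbols is at most $4L^{-7b}$. The sum over all recipes is at most $L^{-2}$.

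A \emph{description} is a list of $k\ge1$ distinct points of $P$ with recipes that they obey. The expected number of lists of distinct points with given symbols is the product of the means. Hence
\[\E\sum_{\text{descriptions}}q^{-(\phi_1+\dots+\phi_k)}\le\sum_{k\ge1}(\varepsilon L^{-2})^k\le\varepsilon/L.\]
With probability at least $1-\varepsilon/L$, the sum over descriptions is at most $1$. Assume this. Then every description has nonnegative total cost.

Given a system $S$, list its distinct points by decreasing multiplicity $n_1\ge\dots\ge n_k\ge1$. Each piece defines a recipe for its point, in which the unpaired intervals are coded. For each point choose a piece of least cost $\phi_i$. This gives a description. Of two identified positions exactly one is free, so
\[\sum_in_i\phi_i\le\Delta(S)-5\nu\log L.\]
Initial segments of a description are descriptions, so all partial sums of the $\phi_i$ are nonnegative. Summation by parts gives $\sum\phi_i\le\sum n_i\phi_i$.

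Finally, $S$ is determined by its description together with, for each interval, the rank of its point, its length, its partner and the type of identification. These data take at most $L^{4\nu}$ values. Therefore $\sum_Sq^{-\Delta(S)}\le\sum_{\nu\ge1}L^{4\nu-5\nu}\le1$.
\end{proof}

Suppose that a symbol carrying a word of length $n$ has $\pi=q^{\psi}\lambda^{-n}$, where $\psi$ may depend on the symbol. The total length of the pieces is $2I$ plus the unpaired length, so
\begin{equation}\label{Delta}
\Delta(S)=-4\eta I+\sum_{w\text{ unpaired}}\big(\chi(w)-c|w|\big)+\sum_{\text{pieces}}\psi+12\nu\log L.
\end{equation}

\subsection{Random bridges}

Let $J$ be a large integer depending only on $m$ and $r$. It is fixed in Section \ref{seclocal}, and the constants $C$ do not depend on it. Put
\[t=\lfloor\log_\lambda\ell\rfloor,\qquad\omega=8^J,\qquad T=\omega t.\]
The \emph{scales} are the numbers $2^it$ with $J\le i\le3J$.

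A \emph{bridge} is a nonempty reduced word whose first and last letters are not in $A^\pm$. Let $\cB$ consist of the bridges of length at most $T$ and the empty word. For $u\in\cB$, and for a multiset $U$ of elements of $\cB$, put
\[\pi_u=\frac r{r-1}\,\ell^{-\alpha}\lambda^{-|u|},\qquad\xi(u)=\ell\lambda^{-|u|},\qquad y(U)=2\beta\sum_{u\in U}\xi(u).\]
Note that $\ell^{-\alpha}$ has order $q^{-dt}$. Give each $u\in\cB$ an independent \emph{clock}, which is a Poisson process on $(0,\infty)$ of rate $\pi_u$. Let $U(z)$ contain one copy of $u$ for each point of its clock in $(0,z]$. Set
\[Y_\ell(z)=y(U(z)),\qquad Z_\ell=\sup_{z>0}ze^{-Y_\ell(z)}.\]

The number of bridges of length $n$ is asymptotic to $\frac{2(m-r)^2}{mq}q^n$. So for $\xi$ in a compact subset of $(0,\infty)$, the bridges with $\xi(u)=\xi\in\ell\lambda^{\mathbb Z}$ have total rate asymptotic to $b_0\xi^{-\alpha}$, where
\[b_0=\frac{2r(m-r)^2}{(r-1)mq}.\]
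Likewise, for all $\xi_0>0$,
\begin{equation}\label{rates}
\sum_{\xi(u)\ge\xi_0}\pi_u\le C\xi_0^{-\alpha},\qquad\sum_{\xi(u)<\xi_0}\xi(u)\pi_u\le C\xi_0^{1-\alpha}.
\end{equation}

\begin{lem}\label{clock}
If $\log_\lambda\ell\to\theta$ modulo $1$, then $Z_\ell\to Z_\theta/b_0$ in distribution. For each $\varepsilon>0$ there is $\sigma_0\in(0,1)$ such that, for every large constant $\Lambda$, the following holds with probability at least $1-\varepsilon$.
\begin{enumerate}[(i)]
\item $2\sigma_0\le Z_\ell\le\Lambda/2$, and the supremum defining $Z_\ell$ can be restricted to those $z\le\Lambda$ with $Y_\ell(z)\le\Lambda$.
\item $Y_\ell(\sigma_0e^y/2)\ge3y$ for all $y\ge\Lambda/2$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{rates}, $Y_\ell(z)$ is tight for each fixed $z$. The bridges of length $t$ show that $Y_\ell$ dominates a Poisson process of rate $1/C$. So with probability close to $1$, uniformly in $\ell$, we have $Y_\ell(z)\ge z/(2C)$ for all $z$ beyond a large constant. Together with $Z_\ell\ge e^{-Y_\ell(1)}$, this gives (i) and (ii). The same estimates hold for $Y_\theta$.

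The finitely many jump sizes with $\xi_0\le\xi\le1/\xi_0$ converge, together with their rates, to those of $z\mapsto Y_\theta(b_0z)$. By \eqref{rates}, the other jumps are negligible on bounded intervals as $\xi_0\to0$. So the two processes can be coupled to be uniformly close in probability on bounded intervals, and the suprema converge.
\end{proof}

\subsection{The subgroup generated by random bridges}

Let $U$ be a multiset of bridges, and let $K(U)$ be the subgroup of $F$ generated by $A$ and $U$. An \emph{expression} $g$ is a freely reduced word in the formal alphabet $A^\pm\sqcup U^\pm$. Its terms are called $A$-factors and $U$-factors. Its \emph{spelling} is the concatenation of the factors, as a word on $X^\pm$. We write $\|g\|$ for the length of the spelling, and $|g|$ for the length of the element $g$ of $F$.

We always reduce a spelling from left to right. Each surviving letter is \emph{owned} by the factor it comes from. For an occurrence of a subword $w$ in the reduced word, let $g_w$ be the sub-expression from the owner of the first letter of $w$ to the owner of its last letter. Then $g_w=w_-ww_+$ in $F$, where $w_-$ and $w_+$ are parts of the first and last factors.

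A surviving $A$-factor is an \emph{anchor}. A \emph{cluster} is a nonempty expression without anchors. The anchors cut every expression into clusters, and its reduced word is the concatenation of the anchors and the reduced clusters. For an occurrence $w$ as above, put
\[\wt(w)=\sum_e(|e|-2t)^+,\]
the sum being over the maximal subwords $e$ of $w$ without anchors.

Long $A$-words inside a bridge are not improbable, so we discount them. The \emph{size} $\sz w$ of a reduced word is the least cost of cutting it into single letters, of cost $1$, and $A$-words, of cost $\sqrt t$. Size is subadditive, invariant under inversion, and at most the length. Let $\mu(g)$ be the sum of the sizes of the $U$-factors of $g$. For a scale $s$, let $U_{\le s}$ and $U_{>s}$ be the parts of $U$ of size at most $s$ and more than $s$. Let $\Phi_s(w)$ be the maximum of $q^{\eta\wt(w)}$ over the occurrences of $w$ in reduced words of expressions over $U_{\le s}$, and $0$ if there is none.

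\begin{prop}\label{regular}
Fix $z^+>0$. A.a.s.\ $U(z^+)$ does not contain the empty word, and every sub-multiset $U$ of $U(z^+)$ has the following properties, where $K=K(U)$.
\begin{enumerate}[(a)]
\item $A\sqcup U$ is a basis of $K$, and $\|g\|/|g|$ is bounded in terms of $J$ for $g\ne1$. An element with a $U$-factor has length at least $t/2$, and one with at least two $U$-factors has length more than $3t/2$.
\item $\mu(g)\le C|g|$ for all $g\in K$. In particular, $\mu(g_w)\le C(|w|+T)$.
\item If $g=g_0wg_1$ and $g'=g_0'wg_1'$ are reduced words in $K$ with $Kg_0\ne Kg_0'$, then $|w|\le4\omega T$ and $\mu(g_w)\le CT$.
\item The bridges of $U$ longer than $3t/2$ contribute $o(1)$ to $y(U)$. For $n\le\ell$, the number of elements of $K$ of length $n$ is at most $(1+o(1))\beta\lambda^ne^{y(U)}$. For $U'\subset U$, at most $C\lambda^ne^{y(U)}(y(U')+o(1))$ of them have a factor from $U'$.
\item $\sum_{|w|=n}\Phi_s(w)\le q^{3s}\lambda^n$ for all $n\le\ell$ and all scales $s$.
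\end{enumerate}
\end{prop}

The terms $o(1)$ are deterministic and do not depend on $U$. We call a multiset of bridges \emph{regular} if it has these properties.

\begin{proof}
Since $\pi_u\to0$ for the empty word, a.a.s.\ it is absent. Also, a.a.s.\ $y(U(z^+))\le\sqrt t$.

We apply Lemma \ref{count} to $U(z^+)$ with $L=t^2$ and $\chi(w)=c|w|+d\sz w+1$. To see that $\chi$ is a code, sum $q^{-c|w|-d\sz w}$ over all words of a given length and all their cuttings. A single letter contributes a factor at most $1$, or $4/3$ in the first position. An $A$-word contributes at most $2q^{-d\sqrt t}$. So the sum is at most $\frac43\sum_{i\ge0}(2L^2q^{-d\sqrt t})^i\le q$.

In this proof, ``bounded'' means bounded independently of $\ell$. Consider a system with $k$ pieces and a bounded number of intervals. Let $W$ be the total size of its unpaired intervals. By \eqref{Delta},
\begin{equation}\label{small}
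0\le\Delta(S)=-4\eta I+d(W-kt)+o(t).
\end{equation}
It follows that
\begin{equation}\label{small2}
kt\le W+o(t),\qquad\sum_{\text{pieces}}\sz u\le2I+W\le CW.
\end{equation}
In particular, each bridge of $U$ has length at least $t-o(t)$.

Call two letters of spellings \emph{twins} if both are $A$-factors, or if they are the same position of the same point of $U$.

\smallskip\noindent\textbf{Step 1: proof of (a) and (b).}
Let $g$ be a nonempty expression with $\|g\|/T$ bounded. Its number $k$ of $U$-factors is then bounded. We show that $g\ne1$ in $F$, by induction on the number of factors. We may assume $k\ge1$. If two twins cancelled, the sub-expression strictly between their factors would be nonempty and trivial, contrary to the induction hypothesis.

The reduction is a diagram without faces. By Lemma \ref{arcs} it cuts the $U$-factors into a bounded number of intervals. Take these factors as pieces, and pair the intervals that cancel each other. This is a system. Its unpaired intervals either survive or are $A$-words, so $W\le|g|+o(t)$. By \eqref{small2},
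\begin{equation}\label{local tree}
kt\le|g|+o(t),\qquad\mu(g)\le C|g|.
\end{equation}
So $g\ne1$. Every cancellation involves a $U$-factor, whence $\|g\|\le|g|+2kT\le5\omega|g|$.

Now apply Lemma \ref{localglobal} to an arbitrary spelling, viewed as a path in the Cayley tree of $F$, with $M=5\omega$, $b=2T$ and $L/T$ bounded. It bounds $\|g\|/|g|$ for all long expressions, and we have just treated the others. Consequently \eqref{local tree} holds whenever $|g|/T$ is bounded, and (a) follows.

For (b) with $|g|>T$, cut the expression just before the owners of the letters number $T+1,2T+1,\dots$ of its reduced word. Each part has length at most $3T$ in $F$, so \eqref{local tree} applies to it.

\smallskip\noindent\textbf{Step 2: proof of (c).}
Let $w$ be a subword of $g$ with $|w|/T$ bounded. By (a), $g_w$ has a bounded number of $U$-factors. In its spelling, the letters outside $w_-$ and $w_+$ either survive in $w$ or cancel among themselves. As in Step 1, the $U$-factors of $g_w$ form a system, unless there are none. Its unpaired intervals are $w_-$, $w_+$, some $A$-words and some disjoint subwords of $w$. Call it the system of $w$.

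In the situation of (c), suppose first that $|w|\le5\omega T$. No letter of $w$ is represented by twins in the two spellings, for this would give $Kg_0=Kg_0'$. So every letter of $w$ is owned by a $U$-factor in at least one of them. Join the systems of the two occurrences of $w$, pairing the parts of $w$ that are owned by $U$-factors in both. The other parts of $w$ are $A$-words. We get a system with $W\le4T+o(t)$. By \eqref{small2}, it has at most $4\omega$ pieces, of total size at most $CT$. This proves (c) in this case. Applied to a prefix of $w$, it also excludes $|w|>5\omega T$.

\smallskip\noindent\textbf{Step 3: proof of (d) and (e).}
A cluster, or a subword without anchors, is a concatenation of unpaired intervals of its system and their inverses. So the system determines it up to a bounded number of choices. Since $\sum q^{-\Delta(S)}\le1$, formula \eqref{small} gives two bounds when $n/T$ is bounded:
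\begin{itemize}
\item at most $q^{d(n-kt)+o(t)}$ clusters of length $n$ have at least $k$ $U$-factors, for $k=1,2$;
\item at most $q^{d(n+2s)+o(t)}\le q^{dn+s}$ words of length $n$ occur without anchors in elements of $K(U_{\le s})$.
\end{itemize}
Cut a longer word into parts of length $\lceil T/(2\eta)\rceil$ and a remainder. Since $d+2\eta=1/2$ and $s\le T$, the second bound gives, for every $n$, at most
\begin{equation}\label{anchorfree}
q^{n/2+s}
\end{equation}
words of length $n$ without anchors. With $s=T$ this applies to all clusters.

We claim that the sum of $\lambda^{-|e|}q^{\eta(|e|-2t)^+}$, over all clusters $e$ other than single factors of length at most $3t/2$, is $o(1/\ell)$. Recall that $c-d=4\eta$ and that $q^{ct}$ has order $\ell$. A cluster with only one $U$-factor is that factor, because it is a bridge. The single factors longer than $3t/2$ contribute at most
\[q^{-ct+o(t)}\sum_{n>3t/2}q^{-3\eta(n-t)}=o(1/\ell).\]
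The clusters with at least two $U$-factors and length at most $3T/\eta$ have length at least $2t-o(t)$, and contribute $q^{-2ct+o(t)}$. By \eqref{anchorfree}, the longer clusters contribute at most $\sum_{n>3T/\eta}q^{T-\eta n}\le Cq^{-2T}$. This proves the claim, and the first assertion of (d).

Let $\zeta$ be the same sum over all clusters. Then $\beta\ell\zeta\le y(U)+o(1)$. An element of $K$ consists of $j$ clusters separated by $j+1$ possibly empty $A$-words, and there are at most $\beta\lambda^i$ $A$-words of length $i$. So for $n\le\ell$,
\begin{equation}\label{growth}
\sum_{g\in K,\ |g|=n}q^{\eta\wt(g)}\le\sum_{j\ge0}\binom nj\beta^{j+1}\lambda^n\zeta^j\le\beta\lambda^ne^{y(U)+o(1)}.
\end{equation}
This proves the second assertion of (d). The same computation, with one distinguished cluster required to have a factor from $U'$, proves the third.

Finally, a subword of an element of $K(U_{\le s})$ consists of a prefix without anchors, an element of $K(U_{\le s})$ beginning and ending with anchors, and a suffix without anchors; any of these may be empty. Weighted by $\lambda^{-\text{length}}q^{\eta\wt}$, the prefixes contribute at most $Cq^s$ by \eqref{anchorfree}, and so do the suffixes. With \eqref{growth} and $y(U)\le\sqrt t$, this gives (e).
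\end{proof}

\section{Exploring the relators}

Let each word of $B_\ell$ arrive at the times of an independent Poisson process of rate
\[p=\ell^{-1/c}\lambda^{-\ell}.\]
The first arrivals order $B_\ell$ uniformly. Let $R(\sigma)$ be the set of words that have arrived by time $\sigma$, and let $G(\sigma)=\langle X|R(\sigma)\rangle$. Since $|B_\ell|\sim q^{\ell+1}/(q-1)$, a.a.s.
\begin{equation}\label{time}
|R(\sigma)|=(1+o(1))\frac q{q-1}\,\sigma N_\ell
\end{equation}
uniformly on compact subsets of $(0,\infty)$.

Fix $\varepsilon>0$, and take $\sigma_0$ and a large $\Lambda$ as in Lemma \ref{clock}. Put $z^+=2\Lambda e^\Lambda$ and $U^+=U(z^+)$. Since $c>1/2$, a.a.s.\ every word of $R(\Lambda)$ has length at least $\ell/2$. Theorem \ref{hyp} applies to $R(\Lambda)$ and to all its subsets.

\subsection{The exploration}

The exploration keeps a current time $\sigma$ and a multiset $U$ of bridges, starting with $\sigma=0$ and $U$ empty. Write $K=K(U)$. A word of $B_\ell$ is \emph{visible} if one of its cyclic permutations is a concatenation $ug$, with $u\in\cB$ and $g$ a reduced word in $K$. When a word first becomes visible, we choose such a decomposition and put the word in a set $Q_u$, where it stays. The arrivals of visible words up to the current time are revealed. Each revealed arrival of a word of $Q_u$ produces a \emph{pending} copy of $u$.

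As long as there are pending copies, we move them into $U$ one at a time, in a fixed order, updating the visible words after each move. If the next move would make $U$ irregular or make $y(U)>\Lambda$, we do not make it and we \emph{stop}. When nothing is pending, the exploration is \emph{at rest}, and time runs until a visible word arrives. The steps from such an arrival to the next rest or stop form a \emph{cascade}. We also stop at time $\Lambda$.

Let $\sigma_*$ be the stopping time, and let $V$ be the multiset pending at that time. At every stage, $K$ and the pending words map into the subgroup of $G(\sigma)$ generated by $A$.

The region revealed for $u$ is $Q_u\times(0,\sigma]$. Its Poisson mass is $z_u\pi_u$, where
\[z_u=\sigma p|Q_u|/\pi_u.\]
Every newly revealed region is determined by the past and is disjoint from the earlier ones. So we can construct the exploration from the clocks, as in Sellke's construction for epidemics \cite{Sel83}. A copy of $u$ is produced whenever $z_u$ passes a point of the clock of $u$, and the corresponding arrival is placed uniformly in the newly revealed region. If we halt the exploration at a stopping time, the arrivals in the unrevealed region can be supplied by an independent Poisson process.

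Call a word \emph{spaced} if it is a cyclic permutation of $u_0a_0u_1a_1\cdots u_ja_j$, where the $u_i$ are bridges of length at most $T$ and the $a_i$ are $A$-words of length at least $\sqrt\ell$. The word determines the $u_i$, which we call its \emph{blocks}.

\begin{lem}\label{blocks}
Let a spaced word be visible, with decomposition $ug$. Then at most one of its blocks is outside $K$, and such a block is a concatenation $g_1ug_2$ with $g_1,g_2\in K$.
\end{lem}
\begin{proof}
The subword $u$ lies inside one block, or is empty and located in some $a_i$. Consider an $a_i$ that is a subword of $g$. It is longer than $4\omega T$, and is itself an element of $K$. By Proposition \ref{regular}(c), the prefixes of $g$ ending at its endpoints lie in $K$. These prefixes delimit all the blocks, except that a block containing $u$ is delimited in two parts $g_2$ and $g_1$.
\end{proof}

\begin{lem}\label{exposure}
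At every stage, $z_u\le(1+o(1))\sigma e^{y(U)}$ for all $u\in\cB$. In particular $z_u\le z^+-1$, and all the copies produced belong to $U^+$. If $U^+$ is regular, then $z_u\ge(1-o(1))\sigma e^{y(U)}$ for all $u\in U^+\setminus U$ with $|u|\le3t/2$.
\end{lem}
\begin{proof}
Put $y=y(U)\le\Lambda$. By Proposition \ref{regular}(d),
\[|Q_u|\le(1+o(1))\,\ell\sum_{n\le\ell-|u|}\beta\lambda^ne^y\le(1+o(1))\,e^y\pi_u/p.\]

For the lower bound, consider the spaced words in $B_\ell$ that have one block $u$ and $j$ other blocks, all in $U^\pm$. They are visible. Since $u\notin K$, Lemma \ref{blocks} shows that each was put in a set $Q_{u'}$ with $u=g_1u'g_2$ and $g_1,g_2\in K$. The element $u'=g_1\inv ug_2\inv$ has length at most $3t/2$. By Proposition \ref{regular}(a) for $U^+$, the elements $g_1$ and $g_2$ are $A$-words. As $u$ is a bridge, they are empty. So all these words lie in $Q_u$.

Fix $j$ and a length $n\in[\ell-\sqrt\ell,\ell]$. There are $n$ positions for the block $u$, and $(1-o(1))\ell^j/j!$ choices for the lengths of the $A$-words. An $A$-word of length $i\ge1$ has $\beta\lambda^i$ values. This gives $(1-o(1))\ell\beta\lambda^{n-|u|}y^j/j!$ distinct words. Sum over $n$ and $j$; the truncation of the sum over $j$ is uniform because $y\le\Lambda$.
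\end{proof}

\begin{prop}\label{stop}
Suppose that $U^+$ is regular and that (i) and (ii) of Lemma \ref{clock} hold. Then $\sigma_*=(1+o(1))Z_\ell$, so that $\sigma_0\le\sigma_*<\Lambda$. Moreover $y(V)\ge\Lambda/2$, and $V$ consists of distinct bridges outside $K$.
\end{prop}
\begin{proof}
Let $z\le\Lambda$ satisfy $Y_\ell(z)\le\Lambda$. As long as $\sigma\le(1-o(1))ze^{-Y_\ell(z)}$, Lemma \ref{exposure} shows by induction that all copies produced lie in $U(z)$, so the exploration does not stop. Hence $\sigma_*\ge(1-o(1))Z_\ell$.

At any stage, put $y=y(U)$ and $z=(1-o(1))\sigma e^y$. By Lemma \ref{exposure}, each bridge of $U(z)$ of length at most $3t/2$ is in $U$ or is pending. By Proposition \ref{regular}(d),
\begin{equation}\label{fixed}
y+y(\text{pending copies})\ge Y_\ell(z)-o(1).
\end{equation}
At rest, this gives $\sigma\le(1+o(1))ze^{-Y_\ell(z)}\le(1+o(1))Z_\ell$. So $\sigma_*=(1+o(1))Z_\ell$, and the exploration stops because $y+y(V)>\Lambda$. If $y<\Lambda/2$, then $y(V)\ge\Lambda/2$. If $y\ge\Lambda/2$, then \eqref{fixed} and (ii) give $y(V)\ge2y-o(1)$. The last assertion follows from Proposition \ref{regular}(a).
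\end{proof}

\subsection{The last cascade}

\begin{prop}\label{avalanche}
Let $\Lambda$ be large in terms of $\sigma_0$. Given the clocks and the exploration, and under the hypotheses of Proposition \ref{stop}, $A$ generates $G(\sigma_*)$ with probability at least $1-C/\Lambda-o(1)$.
\end{prop}
\begin{proof}
Let $H\le F$ be the preimage of the subgroup generated by $A$. Put $V_0=V$ and $k_i=2^i\lfloor\Lambda/8\rfloor$. We construct disjoint sets of bridges $V_i\subset H\setminus K$ with $\sum_{u\in V_i}\xi(u)\ge k_i$.

Given $V_i$ and a bridge $u\notin V_i$ with $|u|\le t$, let $\cF_i(u)$ be the set of spaced words of length $\ell$ having three blocks: $u$ and two elements of $V_i$. These sets are disjoint for distinct pairs $(i,u)$. By Lemma \ref{blocks} their words are not visible, so their arrivals are independent of all that has been revealed. If one of them arrives by time $\sigma_0$, then $u\in H$. Counting as in Lemma \ref{exposure}, we get
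\[p\,|\cF_i(u)|\ge\tfrac13\,\ell^{-1/c}\xi(u)\,k_i^2.\]

Suppose $k_i\le\sqrt\ell$. The number of bridges of length $t$ has order $\ell^{1/c}$, and only $O(\ell)$ of them lie in $K\cup V_0\cup\dots\cup V_i$. Each of the others has $\xi(u)\ge1$. The number of those $u$ for which a word of $\cF_i(u)$ arrives by time $\sigma_0$ is a sum of independent indicators. Its mean is at least $\sigma_0k_i^2/C\ge4k_i$. By Chebyshev's inequality, it is at least $2k_i$ except with probability $1/k_i$. Let $V_{i+1}$ consist of $2k_i$ such bridges.

Except with probability $C/\Lambda$, we reach an index with $k_i>\sqrt\ell$. For $j>r$ we then have $p|\cF_i(x_j)|\ge\ell^{2-1/c}/C$, which tends to infinity. So a.a.s.\ all the $x_j$ belong to $H$.
\end{proof}

There are many cascades, but only a bounded number of them are likely to be the last one. For $\xi_0>0$, call a cascade \emph{minor} if the first copy $u$ that it produces has $\xi(u)<\xi_0$, and \emph{major} otherwise.

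\begin{lem}\label{trigger}
If $\xi_0$ is small enough in terms of $\Lambda$ and $\varepsilon$, then the probability that the exploration stops during a minor cascade with $y(V)\ge\Lambda/2$ is at most $\varepsilon+o(1)$.
\end{lem}
\begin{proof}
Let $U'$ be the part of $U$ produced in minor cascades. A word that becomes visible during a minor cascade has a decomposition $ug$ in which $g$ has a factor from $U'$. By Proposition \ref{regular}(d), the total increase of each $z_u$ during minor cascades is at most $C_\Lambda(y(U')+o(1))$, where $C_\Lambda$ depends only on $m,r,\Lambda$.

By \eqref{rates} we can choose $\xi_1>0$ with $2\beta C_\Lambda\sum_{\xi(u)<\xi_1}\xi(u)\pi_u\le1/2$. Take $\xi_0<\xi_1$. Halt the exploration as soon as a minor cascade produces some $u$ with $\xi(u)\ge\xi_1$. Let $U''$ consist of the copies with $\xi<\xi_1$ produced in minor cascades until then, pending or not.

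The expected number of copies of $u$ produced in an adaptively revealed region is $\pi_u$ times the expected increase of $z_u$. The first copies of minor cascades lie in $U^+$. Hence
\[\E\,y(U'')\le Cz^+\xi_0^{1-\alpha}+\tfrac12\big(\E\,y(U'')+o(1)\big).\]
So $\E\,y(U'')\le2Cz^+\xi_0^{1-\alpha}+o(1)$. In the same way, the probability of halting is at most $CC_\Lambda\xi_1^{-\alpha}(\E\,y(U'')+o(1))$. If we do not halt and the last cascade is minor, then $V\subset U''$. Markov's inequality concludes the proof.
\end{proof}

\section{Freiheitssatz at the critical density}

Fix $\xi_0>0$ and an integer $j\ge1$. Halt the exploration at the arrival that starts the $j$-th major cascade, if there is one. Let $G$ be the group presented by the words that arrived strictly earlier, and let $U$ and $K$ be those of the preceding state of rest.

Call a relator of $G$ \emph{old} if it is visible, and \emph{new} otherwise. The old relators correspond to the elements of $U$. The one corresponding to $u$ is a cyclic permutation of $ug$, where $g$ lies in the subgroup generated by $A$ and the earlier bridges. Let $\cN$ be the normal closure in $K$ of these elements $ug$. Since $A\sqcup U$ is a basis of $K$, we can eliminate the bridges in turn, and we find that
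\[F_A\longrightarrow K/\cN\ \text{ is an isomorphism.}\]
Pairs and tautness now refer to $G$, $K$ and $\cN$. A statement about $G$ holds a.a.s.\ if the probability that the $j$-th major cascade occurs and the statement fails tends to $0$.

\subsection{The phase transition}

The theorem rests on the following local inequality, proved in the next subsection.

\begin{lem}\label{local}
If $J$ is large enough in terms of $m$ and $r$, then a.a.s.\ every taut pair $(g,v)$ of area $n\le\ell^7$ satisfies $|v|\ge nT/J$.
\end{lem}

Let $(g,v)$ be taut, and consider a diagram of minimal area bounded by the reduced words $g$ and $v$. A \emph{stem} is an arc with both sides on $g$. It gives a decomposition $g=g_0wg_1w\inv g_2$. The stem is \emph{diagonal} if $Kg_0=Kg_2\inv$. If it is not, Proposition \ref{regular}(c) applies to $g$ and $g\inv$, for each of the two sides of the stem.

\begin{lem}\label{stem}
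If a taut pair of area $n$ has a diagonal stem as above, then there is a taut pair $(g',1)$ of area between $1$ and $n$ with $|g'|\le|g_1|+2T$.
\end{lem}
\begin{proof}
The word $g_1$ is reduced and nonempty, so it bounds a subdiagram with $n'\ge1$ faces. The word $g_0g_2v$ bounds a diagram with $n-n'$ faces. Using the owner of the last letter of $w$, write $g_0w=hw'$ with $h\in K$ and $|w'|\le T$. Put $g'=w'g_1{w'}\inv$. Then $g=h\cdot g'\cdot h\inv g_0g_2$. Since $g_0g_2\in K$, we have $g'\in K$, and Lemma \ref{subpair} applies with $v'=1$.
\end{proof}

\begin{prop}\label{embed}
A.a.s.\ the map $F_A\to G$ is an injective quasi-isometric embedding.
\end{prop}
\begin{proof}
Let $g$ be an expression minimizing $\|g\|$ in its coset $g\cN$. Its sub-expressions have the same property. Let $h$ be one of them with $\|h\|\le2\ell^6$, and let $v$ be a shortest word with $hv=_G1$. By Theorem \ref{hyp}, $\Area(hv)\le\ell^7$.

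Choose $h'\in h\cN$ so that $(h',v)$ is taut, and let $n$ be its area. Lemma \ref{local} gives $n\le|v|$. If $n=0$, then $|h'|=|v|$. Otherwise take a diagram of minimal area. By Lemmas \ref{local} and \ref{stem} it has no diagonal stem, so each stem has length at most $4\omega T$. By Lemma \ref{arcs},
\[|h'|\le|v|+n\ell+8\omega T(4n+4)\le3\ell|v|.\]
In both cases Proposition \ref{regular}(a) gives $\|h\|\le\|h'\|\le\ell^2|v|$.

So Lemma \ref{localglobal} applies to the spelling of $g$, as a path in the Cayley graph of $G$, with $M=\ell^2$, $b=2T$, $L=\ell^6$ and $\delta\le C\ell$. The length of $g$ in $G$ is therefore at least $\|g\|/(2\ell^2)-\ell^6$. The minimum of $\|\cdot\|$ on cosets defines a weighted word metric on $K/\cN\cong F_A$. Thus $F_A\to G$ is a quasi-isometric embedding. Its kernel is finite, hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First, a.a.s.\ $G(\sigma_0/2)$ has finite abelianization. Indeed, let $\varphi:F\to\mathbb Q$ be a homomorphism with $\varphi(x_i)\ne0$. The first three letters of a long cyclically reduced word can be changed so that it stays cyclically reduced with either $x_i$ or $x_i\inv$ in the second position. For one of the two choices, $\varphi$ does not vanish on it. So, as long as the relators do not span $\mathbb Q^m$, each arrival increases their rank with probability at least $1/C$.

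Given $\varepsilon$, choose $\sigma_0$ and $\Lambda$ as in Section 4, with $\Lambda\ge1/\varepsilon$. Choose $\xi_0$ by Lemma \ref{trigger}. By \eqref{rates} there is a constant $j_0$ such that, with probability at least $1-\varepsilon$, at most $j_0$ points of $U^+$ have $\xi\ge\xi_0$. Apply Proposition \ref{embed} for each $j\le j_0$, together with Propositions \ref{regular}, \ref{stop} and \ref{avalanche}. Outside an event of probability $C\varepsilon+o(1)$, we obtain the following:
\begin{itemize}
\item the last cascade is the $j$-th major one for some $j\le j_0$, so $F_A$ embeds quasi-isometrically in the group presented by the words that arrived before time $\sigma_*$;
\item $A$ generates $G(\sigma_*)$;
\item $\sigma_*=(1+o(1))Z_\ell\ge\sigma_0$.
\end{itemize}
Both groups have finite abelianization. So $A$ does not generate the first one, and $A$ is not a free basis of the second one or of any of its quotients. Only one word arrives at time $\sigma_*$, whence $\tau_\ell=|R(\sigma_*)|$. Removing relators does not decrease distances, so $F_A$ embeds quasi-isometrically in all the earlier groups. They are hyperbolic, so its image is quasi-convex. As $\varepsilon$ is arbitrary, this proves the first assertion.

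On the same event, \eqref{time} gives $\tau_\ell/N_\ell=(1+o(1))\frac q{q-1}Z_\ell$. The second assertion follows from Lemma \ref{clock}, since $q/((q-1)b_0)$ is the stated constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given its size $N$, the set $R_\ell$ has the law of the first $N$ words. So assertions 1 and 3 follow from Theorem \ref{main} and symmetry. So does assertion 2 when $\Gamma$ is a wedge of $r$ loops of length one.

In any other graph $\Gamma$ under consideration, a reduced path has at most $\lambda^2-\lambda+1$ reduced continuations of length two. This is clear if all degrees are less than $2r$. Otherwise $\Gamma$ is a wedge of $r$ loops, one of which has length at least two. From the central vertex, one of the $\lambda$ allowed directions enters that loop and has only one continuation. From any other vertex there are at most $\lambda$ continuations.

So there is $c'\in(1/2,c)$ such that at most $C\ell q^{c'n}$ reduced words of length $n$ are readable on $\Gamma$. Put $\varepsilon_0=(c-c')/3$. There are at most $\ell^Cq^{\varepsilon_0\ell}$ graphs to consider \cite[Lemma 5.5]{Tsa21}. For each of them, apply Lemma \ref{count} to the arrivals up to time $1$, with
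\[L=\ell^9,\qquad\pi(\rho)=q^{-c'|\rho|-\varepsilon_0\ell},\qquad\varepsilon=q^{-2\varepsilon_0\ell}.\]
Use a code that is at most $|w|+2$ on all words and at most $c'|w|+C\log\ell$ on readable words. A.a.s.\ the conclusion holds for all the graphs at once. We may also couple $R_\ell$ so that a.a.s.\ $R_\ell\subset R(1)$.

Consider a diagram of $G_\ell$ of minimal area $n$, with $1\le n\le\ell^7$, bounded by reduced words $w$ and $v$, with $w$ readable on $\Gamma$. By Lemma \ref{arcs}, its faces form a system with at most $16n$ intervals. Since $c'>1/2$, we get $0\le\Delta\le|v|-\varepsilon_0\ell n+Cn\log\ell$, so $n\le|v|$.

Now let $w$ be a reduced readable word of length at most $2\ell^6$. By Theorem \ref{hyp} and the case $v=1$, no nonempty subword of $w$ is trivial in $G_\ell$. If $v$ is a shortest word with $wv=_{G_\ell}1$, it follows that no two letters of $w$ are glued in a minimal diagram. Thus $|w|\le|v|+n\ell\le2\ell|v|$. By Lemma \ref{localglobal}, $\pi_1(\Gamma)$ embeds quasi-isometrically in $G_\ell$.
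\end{proof}

\subsection{Local diagrams}\label{seclocal}

We now prove Lemma \ref{local}. The factors of $g$ that are larger than a scale $s$ will be treated as random, like the faces. The others will be fixed and absorbed into a code, at a cost $O(s)$ per arc. Most of the work is to choose $s$ so that this cost is small compared with $T$.

\begin{proof}[Proof of Lemma \ref{local}]
We assume that $U^+$ is regular and that all relators have length at least $\ell/2$.

\smallskip\noindent\textbf{Step 1: three independent multisets.}
Condition on the multiset $U^+$, but not on the positions of its points on the clocks. These positions are independent and uniform in $[0,z^+]$, and each bridge has at most one. Since $z_u\le z^+-1$ throughout, the conditional rate at which a copy of $u$ is produced is at most $1$ per unit of $z_u$.

Reveal the arrivals word by word. Revealing those of a word of $Q_u$ during a time interval of length $\sigma'$ increases $z_u$ by $p\sigma'/\pi_u$. Each word is revealed for a total time at most $\Lambda$, and $\Lambda p/\pi_u\le q^T\lambda^{-\ell}$. By thinning, the old relators can be embedded in a Poisson multiset $R^{\rm old}$ on $B_\ell$ with all means equal to $q^T\lambda^{-\ell}$. Its conditional law does not depend on $U^+$, so it is independent of $U^+$. The new relators lie in a third independent Poisson multiset $R^{\rm new}$, with means $\Lambda p\le\lambda^{-\ell}$.

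For each scale $s$, condition on $U^+_{\le s}$ and apply Lemma \ref{count} to
\[P=U^+_{>s}\sqcup R^{\rm old}\sqcup R^{\rm new},\qquad L=\ell^9.\]
In \eqref{Delta} we take $\psi=T$ on $R^{\rm old}$ and $\psi=0$ on the other two parts. The function $\Phi_s$ of $U^+$ depends only on $U^+_{\le s}$. Normalizing it on words of each length gives $q^{-\chi_s}$ for a code $\chi_s$. We use the code
\[\chi(w)=1+\min\{|w|+1,\ \chi_s(w),\ \chi_s(w\inv)\}.\]
By Proposition \ref{regular}(e), if $w$ occurs in an element of $K(U_{\le s})$ and $|w|\le\ell$, then
\begin{equation}\label{codebound}
\chi(w^{\pm1})\le c|w|-\eta\wt(w)+4s.
\end{equation}
A.a.s.\ the conclusion of Lemma \ref{count} holds at every scale. The rest of the proof is deterministic.

\smallskip\noindent\textbf{Step 2: the load of a diagram.}
Let $(g,v)$ be taut of area $n$, with $1\le n\le\ell^7$, and let $s$ be a scale. Call the $U$-factors of $g$ of size more than $s$ \emph{large}, and let $k_s$ be their number. Replace each maximal sub-expression without large factors by its reduced word, called a \emph{segment}. Anchors and weights will refer to the expressions of the segments. Let $D$ be a diagram with $n$ faces whose boundary reads the segments and large factors in order, followed by $v$. Cut it into arcs by Lemma \ref{arcs}.

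Define the \emph{load} of a face $f$ by
\[\ld(f)=\#\{\text{letters of $f$ not glued to segments}\}+\sum_w(\wt(w)+4t),\]
where $w$ runs over the intervals of segments glued to $f$. Let $\cL$ be the total load of the faces.

We claim that an old face $f$ is never glued to a segment along an interval $w$ longer than $4\omega T$. Suppose that it is. Let $g_0$ be the part of the boundary word preceding $w$, and let $\rho$ be the word of $f$ read from the beginning of $w$, in the direction of $w$. Then $\rho={g_0'}\inv\rho_0g_0'$, where $\rho_0\in\cN$ is cyclically reduced and $g_0'w$ is a prefix of $\rho_0^2$. Proposition \ref{regular}(c) gives $Kg_0=Kg_0'$, so $g_0\rho g_0\inv\in\cN$. Deleting $f$ and the arc $w$ leaves a diagram for $(g_0\rho\inv g_0\inv)gv$ with $n-1$ faces. This contradicts tautness.

Since $4\omega T=4t\omega^2$, the claim implies
\begin{equation}\label{old}
\ld(f)\ge\ell/(2\omega^2)\qquad\text{for every old face }f.
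\end{equation}

Now assume that $k_s\le\ell^8$ and that no two twin letters of large factors are glued. The faces and the large factors are then the pieces of a system, with $\nu\le16(n+k_s)$ intervals. Its unpaired intervals are glued to $v$ or to segments. Let $n_{\rm old}$ be the number of old faces. By \eqref{Delta}, \eqref{codebound} and $\log L\le Cs$,
\[4\eta I+\eta\sum\wt(w)\le|v|+Tn_{\rm old}+Cs\nu,\]
the sum being over the intervals of segments glued to pieces. On the other hand, $\cL\le2I+|v|+\sum\wt(w)+4t\nu$, and $Tn_{\rm old}=o(\cL)$ by \eqref{old}. Hence
\begin{equation}\label{load}
\cL\le C\big(|v|+s(n+k_s)\big).
\end{equation}

\smallskip\noindent\textbf{Step 3: choice of a counterexample and of a scale.}
Suppose that there is a \emph{counterexample}: a taut pair of area $n\le\ell^7$ with $|v|<nT/J$. Then $n\ge1$. Fix the least possible $n$. Let $\mu_J(g)$ be the total size of the $U$-factors of $g$ of size more than $2^Jt$.

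First take a counterexample of area $n$ with $|g|$ minimal. We show that
\begin{equation}\label{mass}
\mu_J(g)\le C_1Tn
\end{equation}
for a constant $C_1=C_1(m,r)$. Use Step 2 with $s=T$. There are no large factors, and \eqref{load} gives $\cL\le CTn$. Cut the reduced word $g$ at the ends of the arcs. Cut each interval glued to a face again, before its first anchor and after its last anchor. This gives at most $Cn$ parts $w$. The factors that lie in none of the $g_w$ form at most $Cn$ sub-expressions, each of length at most $2T$ in $F$. By Proposition \ref{regular}(b), they contribute at most $CTn$ to $\mu_J(g)$. For the $g_w$ there are four cases.
\begin{itemize}
\item If $w$ is glued to $v$, then $\mu(g_w)\le C(|w|+T)$.
\item If $w$ is a side of a stem, then $\mu(g_w)\le CT$. For a stem that is not diagonal, this is Proposition \ref{regular}(c). For a diagonal stem, Lemma \ref{stem} gives a counterexample $(g',1)$, necessarily of area $n$. So $|g_1|+2|w|\le|g|\le|g'|\le|g_1|+2T$. Thus $|w|\le T$, and Proposition \ref{regular}(b) applies.
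\item If $w$ is glued to a face and has no anchor, then $\mu(g_w)\le C(|w|+T)\le C(\wt(w)+T)$.
\item If $w$ is glued to a face and begins and ends with anchors, then $g_w$ consists of anchors and whole clusters. For $J$ large, Proposition \ref{regular}(b) shows that a cluster $e$ with a factor of size more than $2^Jt$ has $|e|\ge4t$. It then has $\mu(e)\le C|e|\le2C(|e|-2t)$. So $\mu_J(g_w)\le C\wt(w)$.
\end{itemize}
Adding up gives $\mu_J(g)\le C(\cL+|v|+Tn)$, which proves \eqref{mass}.

Now choose, among the counterexamples of area $n$ satisfying \eqref{mass}, one whose expression has the fewest factors. A factor of size $a$ contributes at most $2a$ to the sum of the numbers $sk_s$ over all scales $s$. So there is a scale $s=2^it$ with $J\le i\le2J$ such that
\[sk_s\le2C_1Tn/J,\qquad s\le2^{-J}T.\]
In particular $k_s\le\ell^8$. Take the diagram $D$ of Step 2 at this scale.

Suppose that two twin letters of large factors are glued in $D$. The two factors are then mutually inverse. Let $g'$ be the sub-expression strictly between them. It is nonempty, so $g'\ne1$ in $F$. The boundary subpath between the two letters is closed and reads a conjugate of $g'$, so it encloses some $n'\ge1$ faces. By Lemma \ref{subpair}, $(g',1)$ is taut of area $n'$. It is a counterexample, so $n'=n$. It satisfies \eqref{mass} and has fewer factors than $g$, which is impossible.

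Therefore \eqref{load} applies, and gives
\begin{equation}\label{final}
\cL\le C_2Tn/J
\end{equation}
for a constant $C_2=C_2(m,r)$.

\smallskip\noindent\textbf{Step 4: the load cannot be so small.}
Call a face \emph{heavy} if its load exceeds $T$, and \emph{light} if its load is at most $T/\sqrt J$. Old faces are heavy by \eqref{old}. A face glued to at most one anchor is heavy too, because its load is at least its length minus one.

Let $f$ be a face that is not heavy. Consider the first and the last anchor glued to $f$, in the order of the boundary path. Let $g_f$ be the label of the boundary subpath from the first to the last, both included. Then $g=hg_fh'$ with $h,g_f,h'\in K$. By planarity, the boundary of $f$ reads $w_fv_f$, where $w_f$ runs from the first anchor to the last and no letter of $v_f$ is glued to an anchor. The path $v_f$ meets each interval glued to a segment in at most two subwords, so
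\[|v_f|\le\ld(f).\]

Removing the interior of $f$ and these two edges splits $D$ into two diagrams. The inner one is a diagram for a conjugate of $g_fw_f\inv$, and the outer one is a diagram for $hv_f\inv h'v$. Let $\cD_f$ consist of $f$ and the faces of the inner diagram. By Lemma \ref{subpair}, the pair $(g_f,v_f)$ is taut of area $|\cD_f|$.

Join the two edges by an arc inside $f$. The arcs of different faces are disjoint. Hence any two sets $\cD_f$ are nested or disjoint, and $\cD_{f'}\subset\cD_f\setminus\{f\}$ for every other non-heavy face $f'\in\cD_f$.

Each $\cD_f$ contains a heavy face. Otherwise it would contain a non-heavy face $f'$ with $\cD_{f'}=\{f'\}$. Then $w_{f'}=g_{f'}$ in $F$, so $w_{f'}\in K$. As $|v_{f'}|\le T$, we can write $v_{f'}=aua'$ with $A$-words $a,a'$ and $u\in\cB$. The word of $f'$ is a cyclic permutation of $u\cdot a'w_{f'}a$. So it is visible, and so is its inverse. Thus $f'$ is old, hence heavy, a contradiction.

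If $f$ is light and $|\cD_f|<n$, then $(g_f,v_f)$ is not a counterexample, so
\[|\cD_f|\le J|v_f|/T\le\sqrt J.\]
The sets $\cD_f$ containing a given heavy face form a strictly increasing chain. So at most $\sqrt J+1$ of them come from light faces. There are at most $\cL/T$ heavy faces, and hence at most $(\sqrt J+1)\cL/T$ light faces. At most $\sqrt J\cL/T$ faces are not light. By \eqref{final},
\[n\le3\sqrt J\,\cL/T\le3C_2n/\sqrt J.\]
This is impossible once $J>9C_2^2$. So there is no counterexample.
\end{proof}

This ends the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\end{document}
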